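\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\e{\epsilon}
\def\ka{\kappa}
\def\vt{\vartheta}
\def\Ent{\mathcal E}
\def\Fis{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title[Large deviations for the renormalized $\Phi^4_d$ equation]{Large deviations for long-time occupation measures of the renormalized $\Phi^4_d$ equation in every space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
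We study the stochastic Allen-Cahn equation on the $d$-dimensional torus, discretized with mesh $1/N$, with a renormalized mass and a space-time white noise of variance $2\e$. We let $\e\to0$ while $N$ and the time horizon diverge.

We prove a large deviation principle for the occupation measures, with an explicit rate function, for arbitrary initial conditions and for single or double well potentials. No relation between $\e$ and $N$ is needed if $d\le3$. We assume $\e\log^2N\to0$ if $d=4$, and $\e N^{d-4}\log N\to0$ if $d\ge5$. Under the same conditions we obtain large deviation principles for the invariant measures and for the trajectories. For $d\ge5$ the conclusions fail when $\e N^{d-4}\to\infty$, so the balance between roughness and amplitude is optimal up to one logarithm. Earlier results in dimension $d\geq4$ require the trace condition $\e N^{d-2}\to0$, under which there is nothing to renormalize.

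The proof combines the weak convergence approach with correlation inequalities, a random walk representation and stochastic localization. It uses no pathwise solution theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the stochastic Allen-Cahn, or dynamic $\Phi^4_d$, equation
\begin{equation}\label{eq}
du^\e(t)=\bigl(\Delta_Nu^\e(t)-a_\e u^\e(t)-u^\e(t)^3\bigr)\,dt+\sqrt{2\e}\,dw(t),\qquad u^\e(0)=u_0^\e,
\end{equation}
on the lattice of mesh $1/N$ in the torus $\T^d$, $d\ge1$. Here $\Delta_N$ is the discrete Laplacian and $\dot w$ is space-time white noise on the lattice. We let $N=N(\e)\to\infty$ as $\e\to0$, so the noise is small and asymptotically rough. The constant $a_\e$ consists of a counterterm, which may diverge, and a physical mass $r\in\R$. Given times $T_\e\to\infty$, our main object is the occupation measure
\begin{equation}\label{occ}
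\nu^\e:=\frac1{T_\e}\int_0^{T_\e}\delta_{u^\e(t)}\,dt .
\end{equation}

Large deviations of occupation measures in a joint long-time and small-noise limit were obtained for finite dimensional gradient systems by Budhiraja and Zoubouloglou \cite{BZ}. Iterated limits for general diffusions are treated in \cite{BGL}. Budhiraja and Cerrai \cite{BC} proved the joint principle for evolution equations with asymptotically rough noise, and identified the rate as the mean squared norm of the drift. They assume a Lipschitz nonlinearity, a strictly dissipative drift, and a trace condition which keeps the stochastic convolution bounded in $L^2$. This leaves open how rough the noise can really be, for a given amplitude, before the Freidlin-Wentzell action ceases to describe the system.

The same question arises on finite time intervals. For $d=2,3$, Hairer and Weber \cite{HW} used regularity structures to show that the renormalized equation needs no relation between $\e$ and the correlation length $1/N$. They pointed out that the case $d\geq4$ was unclear even when $\e N^{d-2}\to0$. Cerrai and Debussche \cite{CD} then proved the principle under this trace condition. We know of no result beyond it for $d\ge4$, where the equation is critical or supercritical.

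We show that the relevant quantity is not $\e\tr(1-\Delta_N)^{-1}$ but, up to a logarithm, $\e\tr(1-\Delta_N)^{-2}$. This is the quantity in the Ginzburg criterion for the validity of Landau theory. Suppose that
\begin{equation}\label{regime}
d\le3,\qquad\text{or}\quad d=4\ \text{ and }\ \e\log^2N\to0,\qquad\text{or}\quad d\ge5\ \text{ and }\ \e N^{d-4}\log N\to0 .
\end{equation}
Then, for all initial conditions and all $T_\e\to\infty$, the measures $\nu^\e$ satisfy a large deviation principle with speed $T_\e/\e$ and rate function
\[
I(\gamma)=\frac14\int\bigl|\Delta\phi-r\phi-\phi^3\bigr|^2_{L^2(\T^d)}\,\gamma(d\phi).
\]
The invariant measures and the trajectories satisfy the corresponding principles too. If $d\ge5$ and $\e N^{d-4}\to\infty$, these conclusions fail.

For $d=4$, the admissible cutoff thus grows from $o(\e^{-1/2})$ to $\exp(o(\e^{-1/2}))$. For $d\ge5$ it grows from $\e^{-1/(d-2)}$ to almost $\e^{-1/(d-4)}$. In both cases the counterterm is formally $N^2$ times a power series in $\e N^{d-4}$, and \eqref{regime} allows every term of this series to diverge.

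The central problem is to replace the drift $\phi^3+a_\e\phi$, a difference of two divergent terms, by $\phi^3+r\phi$ evaluated at the weak limit of the field. This must be done for every control of finite cost. The argument has three parts.

\emph{The equation of state.} We first show that the mean of the Gibbs measure in a bounded external field $h$ converges to the solution of $-\Delta m+\ka m+m^3=h$, for masses $\ka\ge1$. We use the random walk representation of Brydges, Fr\"ohlich and Spencer \cite{BFSp} and a version of the skeleton inequalities of \cite{BFSo} for fields that change sign. Only the exact two-point function enters, so the counterterm never has to be computed.

\emph{Rough random fields.} We next extend this to fields that are the sum of a small white noise and of an $L^2$ field depending on that noise in an arbitrary way. The tools are Eldan's stochastic localization \cite{El}, convexity, the inequality of Ding, Song and Sun \cite{DSS}, and Minty's monotonicity argument.

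\emph{The replacement lemma.} A controlled process of finite cost has bounded Fisher information. If we observe it through Gaussian noise, its conditional law is close to a Gibbs measure with a large mass, in a field of the kind just described. The distance is controlled by the log-Sobolev inequality of Bauerschmidt and Dagallier \cite{BD}, whose constant we show to be asymptotically exact under \eqref{regime}. This exactness identifies the limiting drift. The use of entropy and Fisher information for such limits goes back to \cite{GPV}, and for large deviations we borrow from \cite{Fa,Ma}.

Our results have some limits. We do not close the logarithmic gap for $d\ge5$, and we prove no converse for $d=4$, where we expect the threshold $\e\log N\to0$. The method needs reversibility and ferromagnetism. For this reason we regularize by a lattice, whereas \cite{BC,CD,HW} smooth the noise.

Section \ref{s:main} contains the hypotheses and the main results. Section \ref{s:corr} collects the correlation inequalities, and Sections \ref{s:state}, \ref{s:random} and \ref{s:repl} carry out the three steps above. The Laplace upper and lower bounds are proved in Sections \ref{s:upper} and \ref{s:lower}. Section \ref{s:paths} treats invariant measures and trajectories, and Section \ref{s:fail} proves the converse.

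\section{Notations, assumptions and main results}\label{s:main}

Let $\T=\R/\mathbb Z$ and $H=L^2(\T^d)$, with scalar product $\ip\cdot\cdot$ and norm $|\cdot|_H$. For an $H$-valued random variable we write $\|X\|=(\E|X|_H^2)^{1/2}$. We fix $p>p_0>d/2$ and set $V=H^{-p}(\T^d)$ and $V_0=H^{-p_0}(\T^d)$. The embedding $H\subset V_0$ is Hilbert-Schmidt and $V_0\subset V$ is compact. The space $\mathcal P(V)$ of probability measures on $V$ carries the weak topology. Constants $c$ do not depend on $\e$. Limits $\e\to0$ are taken along arbitrary sequences, and $\e$ is assumed small.

Let $\Lambda_N=(N^{-1}\mathbb Z/\mathbb Z)^d$. We identify $\R^{\Lambda_N}$ with the space $H_N\subset H$ of functions that are constant on the cells $x+[0,1/N)^d$, and we denote by $\pi_N$ the orthogonal projection onto it. Gradients, Wiener processes and standard Gaussian vectors in $H_N$ refer to the scalar product of $H$. The Laplacian is $\Delta_N\phi(x)=N^2\sum_{y\sim x}(\phi_y-\phi_x)$, and $-\Delta_N$ has eigenvalues
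\[
\omega_k=4N^2\sum_{j=1}^d\sin^2(\pi k_j/N)\ge16|k|^2,\qquad k\in\mathbb Z^d\cap(-N/2,N/2]^d .
\]
The drift in \eqref{eq} is $-\nabla U_{a_\e}$, where
\[
U_a(\phi)=\frac12\ip{\phi}{-\Delta_N\phi}+\int_{\T^d}\Bigl(\frac a2\phi^2+\frac14\phi^4\Bigr)dx .
\]
The equation is reversible with respect to the probability measure $\mu^\e\propto e^{-U_{a_\e}/\e}d\phi$.

The susceptibility is the expectation of $\e^{-1}\ip1\phi^2$ under the probability measure proportional to $e^{-U_a/\e}d\phi$. It is analytic in $a$ and, by Griffiths' inequality, decreases from $+\infty$ to $0$. Let $a_*=a_*(\e,N)$ be the unique value at which it equals $1$, and put
\[
a(\ka):=a_*-1+\ka,\qquad \ka\in\R .
\]
This is the usual renormalization condition at zero momentum.

\begin{Hypothesis}\label{H1}
$N=N(\e)$ is even, $N\to\infty$, and
\[
\vt=\vt(\e):=\e\sum_k\frac{\log(2+\omega_k)}{(1+\omega_k)^2}\longrightarrow0 .
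\]
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
$a_\e=a(r_\e)$, where $r_\e\to r\in\R$.
\end{Hypothesis}

\begin{Remark}
The condition $\vt\to0$ is equivalent to \eqref{regime}. We will see in Lemma \ref{l:two} that $0\le1-a_*\le27\e\tr(1-\Delta_N)^{-1}$. Hence, under the trace condition, the unrenormalized equation $a_\e=r$ is covered as well.
\end{Remark}

\subsection{The rate functions}
For $\phi\in\mathcal D:=H^2(\T^d)\cap L^6(\T^d)$ let
\[
\Psi_\ka(\phi)=-\Delta\phi+\ka\phi+\phi^3,\qquad\Psi=\Psi_r .
\]
We put $|\Psi(\phi)-b|_H=+\infty$ for $b\in H$ and $\phi\in V\setminus\mathcal D$. It is classical \cite{Br} that $\Psi_0$ is maximal monotone in $H$ and that $|\Delta\phi|_H^2+|\phi^3|_H^2\le|\Psi_0(\phi)|_H^2$. Also $\ip{\Psi(\phi)}\phi\ge r|\phi|_H^2+|\phi|_H^4$. Two facts follow. For $\ka>0$, the map $J_\ka:=\Psi_\ka^{-1}$ is Lipschitz on $H$ and sends weakly convergent sequences to strongly convergent ones. For $b\in H$, the function $|\Psi-b|_H$ has compact level sets in $H$, hence in $V$. In particular,
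\[
I(\gamma):=\frac14\int_V|\Psi(\phi)|_H^2\,\gamma(d\phi)
\]
has compact level sets in $\mathcal P(V)$. All rate functions below are required to have this property. We also set
\[
S(\phi):=\int_{\T^d}\Bigl(\frac12|\nabla\phi|^2+\frac r2\phi^2+\frac14\phi^4\Bigr)dx
\]
on $H^1\cap L^4$, and $S=+\infty$ elsewhere in $V$.

\subsection{Formulation of the main results}

\begin{Theorem}\label{t:occ}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $T_\e\to\infty$ and let $u_0^\e\in H_N$ be arbitrary. Then, for every $F\in C_b(\mathcal P(V))$,
\begin{equation}\label{laplace}
\lim_{\e\to0}-\frac\e{T_\e}\log\E\exp\Bigl(-\frac{T_\e}\e F(\nu^\e)\Bigr)=\inf_{\gamma\in\mathcal P(V)}\bigl(F(\gamma)+I(\gamma)\bigr).
\end{equation}
Equivalently, $(\nu^\e)$ satisfies a large deviation principle on $\mathcal P(V)$ with speed $T_\e/\e$ and rate function $I$.
\end{Theorem}

\begin{Theorem}\label{t:paths}
Assume Hypotheses \ref{H1} and \ref{H2}.
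\begin{enumerate}
\item The measures $\mu^\e$ satisfy a large deviation principle on $V$ with speed $1/\e$ and rate function $S-\inf S$.
\item Let $u_0^\e$ be random and independent of $w$. Suppose that its law has density at most $e^{c/\e}$ with respect to $\mu^\e$, and satisfies a large deviation principle on $V$ with speed $1/\e$ and rate function $I_0$. Then, for every $\tau>0$, $(u^\e)$ satisfies a large deviation principle on $C([0,\tau];V)$ with speed $1/\e$ and rate function
\[
I_\tau(\psi)=I_0(\psi(0))+\frac14\int_0^\tau|\dot\psi(t)+\Psi(\psi(t))|_H^2\,dt,
\]
where $I_\tau(\psi)=+\infty$ unless $\dot\psi$ and $\Psi(\psi)$ belong to $L^2(0,\tau;H)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{t:fail}
Let $d\ge5$ and $\e N^{d-4}\to\infty$. Then the conclusion of Theorem \ref{t:paths}(1) is false for every $r\in\R$ and every choice of the constants $a_\e$. Moreover, for $a_\e=a(1)$, $r=1$ and any $T_\e\to\infty$, there are initial conditions for which the conclusion of Theorem \ref{t:occ} is false.
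\end{Theorem}

For probability measures $\gamma=\rho\mu$ on $H_N$ we use the scaled entropy and Fisher information
\[
\Ent(\gamma|\mu)=\e\int\log\rho\,d\gamma,\qquad
\Fis(\gamma|\mu)=4\e^2\int|\nabla\sqrt\rho|_H^2\,d\mu=\int|\e\nabla\log\rho|_H^2\,d\gamma .
\]
Both are convex in $\gamma$, and are set to $+\infty$ when undefined. We use the notation $\Ent$ on other spaces too. When $\mu=\mu^\e$ we write $\Ent(\gamma)$, $\Fis(\gamma)$ and $\xi_\gamma=\e\nabla\log\rho$. For fixed $\e$, each Gibbs measure below is a bounded perturbation of a uniformly log-concave one. So finite Fisher information implies finite entropy and finite fourth moments.

\section{Correlation inequalities and the random walk representation}\label{s:corr}

In this section $\e$ and $N$ are arbitrary, and $a$ may depend on the site. For $h\in H_N$ let $\mu_h$ be the probability measure proportional to $e^{(\ip h\phi-U_a(\phi))/\e}d\phi$, and set
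\[
W(h)=\e\log\mu_0\bigl(e^{\ip h\phi/\e}\bigr),\qquad m(h)=\nabla W(h)=\mu_h(\phi),\qquad C(h)=Dm(h),\qquad G=C(0).
\]
We identify an operator $A$ on $H_N$ with its kernel, through $Af(x)=\int A(x,y)f(y)\,dy$. We write $A\preceq A'$ for the pointwise order of kernels. Thus $C(h)(x,y)=\e^{-1}\Cov_h(\phi_x,\phi_y)$.

We will use the following known facts. The first three remain valid when the nearest neighbor couplings are replaced by arbitrary nonnegative ones. They pass from Ising models to our setting by \cite{SG}.
\begin{enumerate}
\item[(C1)] (Griffiths) If $h\ge0$, the moments of $\mu_h$ are nonnegative, nondecreasing in $h$ and in the couplings, and nonincreasing in $a$.
\item[(C2)] (GHS) If $0\le h\le h'$, then $C(h')\preceq C(h)$.
\item[(C3)] (FKG and \cite[Theorem 1.1, Corollary 1.3, Remark 1.5]{DSS}) For every $h$ we have $0\preceq C(h)\preceq G$. Moreover $m(h+f)-m(h-f)\le2m(f)$ for $f\ge0$.
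\item[(C4)] (Infrared bound \cite{FSS}) If $a$ is constant and $N$ is even, the eigenvalues of $G$ satisfy $\hat G(k)\le1/\omega_k$ for $k\neq0$.
\end{enumerate}
For constant $a$ we write $\chi=\hat G(0)=G1$ for the susceptibility, and $B=\tr G^2=\int G(x,y)^2dy$. By (C3) and Schur's test, for all $h,h'$,
\begin{equation}\label{basic}
\|C(h)\|_{\mathcal L(H_N)}\le\chi,\qquad\tr C(h)^2\le B,\qquad|m(h)-m(h')|\le G|h-h'| .
\end{equation}

The next lemma follows by the method of Ellis and Monroe \cite{EM}.

\begin{Lemma}\label{l:EM}
For every $h$ we have $C(|h|)\preceq C(h)$ and
\[
|\Cov_h(\phi_x,\phi_y^2)|\le2\e\,C(h)(x,y)\,m(|h|)(y).
\]
\end{Lemma}

\begin{proof}
Take independent $\phi^{(1)},\phi^{(2)}$ with law $\mu_{|h|}$ and $\phi^{(3)},\phi^{(4)}$ with law $\mu_h$. Make the orthogonal change of variables
\[
\phi^{(1),(2)}=\tfrac12\bigl(\alpha_1+\alpha_2\pm(\alpha_3-\alpha_4)\bigr),\qquad
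\phi^{(3),(4)}=\tfrac12\bigl(\alpha_1-\alpha_2\pm(\alpha_3+\alpha_4)\bigr).
\]
The field terms become $\ip{|h|+h}{\alpha_1}+\ip{|h|-h}{\alpha_2}$. The sum of the fourth powers equals $-6\alpha_1\alpha_2\alpha_3\alpha_4$ plus a polynomial that is even in each $\alpha_i$. Expanding the exponential of all terms that are not even, we see that every monomial in the variables $\alpha_i(x)$ has nonnegative expectation. The first claim follows from $2\E[\alpha_3(x)\alpha_4(y)]=\e(C(h)-C(|h|))(x,y)$. Next,
\[
\Cov_h(\phi_x,\phi_y^2)=\tfrac12\E\bigl[(\alpha_3+\alpha_4)(x)\,(\alpha_3+\alpha_4)(y)\,(\alpha_1-\alpha_2)(y)\bigr].
\]
Its modulus is at most the same expression with $\alpha_1+\alpha_2=\phi^{(1)}+\phi^{(2)}$ in place of $\alpha_1-\alpha_2$. By independence, this is the stated bound.
\end{proof}

For $\ell\in H_N$, $\ell\ge0$, a superscript $\ell$ indicates that $a$ is replaced by $a+2\e\ell$. By (C1), $G^\ell\preceq G$. We have $\frac d{ds}m^{s\ell}(h)(x)=-\int\Cov_h^{s\ell}(\phi_x,\phi_y^2)\ell(y)\,dy$. So Lemma \ref{l:EM}, (C1) and (C3) give the first of the bounds
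\begin{equation}\label{pert}
|m^\ell(h)-m(h)|\le2\e\,G\bigl(\ell\,m(|h|)\bigr),\qquad|G^\ell f-Gf|\le2\e\,G\bigl(\ell\,G|f|\bigr).
\end{equation}
The second follows by taking $h=tf$ and $t\downarrow0$.

We now recall the representation of \cite{BFSp}. Let $X$ be the random walk with generator $\Delta_N$, and define its local time $\ell_t\in H_N$ by $\ip{\ell_t}f=\int_0^tf(X_s)\,ds$. Put
\[
e_\ell(\phi)=e^{-\ip{a+\phi^2+\e\ell}\ell},\qquad z_h(\ell)=\mu_h(e_\ell),\qquad R_hf(x)=\int_0^\infty E_x[z_h(\ell_t)f(X_t)]\,dt .
\]
The integral converges because $|\ell_t|_H\ge t$. The operator $R_h$ is symmetric, by time reversal. Note that $e_\ell\mu_h=z_h(\ell)\mu_h^\ell$ and $z_h(\ell+\ell')=z_h(\ell)z_h^\ell(\ell')$. For a polynomial $F$, differentiate $E_x\mu_h(e_{\ell_t}\phi_{X_t}F)$ in $t$ and integrate by parts in $\phi$. This gives
\[
\mu_h(\phi_xF)=\int_0^\infty E_x\Bigl[z_h(\ell_t)\,\mu_h^{\ell_t}\bigl(\e(\nabla F)(X_t)+h(X_t)F\bigr)\Bigr]dt .
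\]
Choosing $F=1$ and $F=\phi_y-m(h)(y)$, we obtain $m(h)=R_hh$ and
\begin{equation}\label{covrep}
C(h)(x,y)=R_h(x,y)-\frac1\e\int_0^\infty E_x\bigl[z_h(\ell_t)h(X_t)\,(m(h)-m^{\ell_t}(h))(y)\bigr]dt .
\end{equation}
In particular $R_0=G$. The Markov property gives, for any kernel $g$,
\begin{equation}\label{split}
\int_0^\infty E_x\Bigl[z_h(\ell_t)\int_0^tg(X_s,X_t)\,ds\Bigr]dt=\int_0^\infty E_x\Bigl[z_h(\ell_s)\int R_h^{\ell_s}(X_s,y)g(X_s,y)\,dy\Bigr]ds .
\end{equation}
Finally, differentiating in $t$ shows that
\begin{equation}\label{ratio}
\frac{z_h(\ell_t)}{z_0(\ell_t)}=\exp\Bigl(-\int_0^tQ^{\ell_s}(X_s)\,ds\Bigr),
\end{equation}
where
\[
Q^\ell(y):=\mu_h^\ell(\phi_y^2)-\mu_0^\ell(\phi_y^2)=m^\ell(h)(y)^2-\e\,(G^\ell-C^\ell(h))(y,y).
\]

\begin{Lemma}\label{l:skel}
For every $h$ we have $G-C(h)\preceq3\,G\,m(|h|)^2\,G$, where the middle factor is a multiplication operator.
\end{Lemma}

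\begin{proof}
By Lemma \ref{l:EM} we may assume $h\ge0$. Write $m=m(h)$. By (C1) and (C3), $0\le Q^\ell\le m^2$. So \eqref{ratio} yields
\[
z_0(\ell_t)\bigl(1-\ip{\ell_t}{m^2}\bigr)\le z_h(\ell_t)\le z_0(\ell_t).
\]
By \eqref{split} and $G^\ell\preceq G$, we get $R_h\succeq G-Gm^2G$. Next use \eqref{pert}, \eqref{split} and $R_h^\ell h=m^\ell(h)\le m$. They bound the term subtracted in \eqref{covrep} by
\[
2\int_0^\infty E_x\bigl[z_h(\ell_s)\,m(X_s)^2G(X_s,y)\bigr]ds\le2(Gm^2G)(x,y).\qedhere
\]
\end{proof}

\section{The equation of state}\label{s:state}

Hypotheses \ref{H1} and \ref{H2} are in force from here to the end of Section \ref{s:paths}. A subscript $\ka$, as in $\mu_{\ka,h}$, $m_\ka$ or $G_\ka$, means that $a=a(\ka)$. Thus $\chi_1=1$ and $\mu^\e=\mu_{r_\e,0}$.

\begin{Lemma}\label{l:two}
For small $\e$ and all $\ka\ge1$,
\[
\frac1\ka\le\chi_\ka\le\min\Bigl(1,\frac2\ka\Bigr),\qquad\e B_\ka\le c\vt,\qquad\int_1^\infty\Bigl(\chi_s-\frac1s\Bigr)ds\le c\vt ,
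\]
and $0\le1-a_*\le27\e\tr(1-\Delta_N)^{-1}$. For fixed $\ka\ge1$, $G_\ka\pi_N\to(\ka-\Delta)^{-1}$ in $\mathcal L(H)$.
\end{Lemma}

\begin{proof}
Let $u_4$ be the fourth cumulant of $\mu_{\ka,0}$. Apply Lemma \ref{l:skel} with $h=tN^d1_{\{z\}}$ and compare the terms of order $t^2$. This gives the skeleton inequality of \cite{BFSo},
\[
0\le-u_4(x,y,z,z)\le6\e^3\int G(x,z')G(z',z)^2G(z',y)\,dz' .
\]
Since $-\partial_\ka G(x,y)=(2\e^2)^{-1}\int\Cov(\phi_x\phi_y,\phi_z^2)\,dz$, we obtain
\begin{equation}\label{flow}
-\partial_\ka G=G^2-\Gamma,\qquad0\preceq\Gamma\preceq3\e B\,G^2 .
\end{equation}
Hence $1-3\e B_\ka\le\partial_\ka(1/\chi_\ka)\le1$. Put $\beta_\ka=\e\sum_k(\ka+\omega_k)^{-2}$, and note that
\[
\beta_1+\int_1^\infty\beta_s\,\frac{ds}s\le c\vt .
\]
For $\ka\geq1$, (C1) and (C4) give $\hat G_\ka(k)\le\min(1,1/\omega_k)$, so that $\e B_\ka\le4\beta_1\to0$. Therefore $\ka/2\le1/\chi_\ka\le\ka$. This improves the previous bounds to $\hat G_\ka(k)\le3/(\ka+\omega_k)$ and $\e B_\ka\le9\beta_\ka$. Thus
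\[
\chi_\ka-\frac1\ka=\frac{\chi_\ka}\ka\Bigl(\ka-\frac1{\chi_\ka}\Bigr)\le\frac{54}{\ka^2}\int_1^\ka\beta_s\,ds .
\]
This gives the integral bound, and shows that $\chi_\ka\to1/\ka$.

For fixed $\e$ and $N$, integration by parts gives $(a(\ka)+\omega_k)\hat G_\ka(k)=1+O(\ka^{-2})$ as $\ka\to\infty$. So
\begin{equation}\label{infty}
\lim_{\ka\to\infty}\bigl(1/\hat G_\ka(k)-a(\ka)\bigr)=\omega_k .
\end{equation}
For $k=0$ this yields $1-a_*=\int_1^\infty(1-\partial_\ka(1/\chi_\ka))\,d\ka$, and the bound on $a_*$ follows.

Now fix $k\ne0$ and let $D=1/\hat G(k)-1/\chi>0$. Since the inequalities in \eqref{flow} are pointwise, $0\le\hat\Gamma(0)-\hat\Gamma(k)\le3\e B(\chi^2-\hat G(k)^2)$. Hence
\[
\partial_\ka D=\frac{\hat\Gamma(0)-\hat\Gamma(k)}{\hat G(k)^2}-\hat\Gamma(0)\frac{\chi^2-\hat G(k)^2}{\chi^2\hat G(k)^2}
\]
is the difference of two numbers that lie between $0$ and $3\e B\chi D(2+\chi D)$. As $\chi\le1$, we get
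\[
\Bigl|\partial_\ka\log\frac D{2+D}\Bigr|\le6\e B\chi\le\frac{108\,\beta_\ka}\ka .
\]
Integrating from $\ka$ to $\infty$ and using \eqref{infty}, we find $D\to4\pi^2|k|^2$ as $\e\to0$. So each eigenvalue $\hat G_\ka(k)$ has the required limit. Convergence in norm follows from $\hat G_\ka(k)\le3/(\ka+\omega_k)$.
\end{proof}

\begin{Lemma}\label{l:state}
Let $\rho>0$. If $\e$ is small enough, depending on $\rho$, then for all $\ka\ge1$ and $|h|_\infty\le\rho\ka^{3/2}$,
\[
\bigl|m_\ka(h)-G_\ka\bigl(h-m_\ka(h)^3\bigr)\bigr|_{L^1}\le c\rho^3\vt\,\ka^{1/2}.
\]
\end{Lemma}

\begin{proof}
We drop the index $\ka$ and write $m=m(h)$, $A=2\rho\ka^{1/2}$ and $\eta=3\e BA^2$. For every $\ell\geq 0$ we have $|m^\ell(h)|\le m^\ell(|h|)\le A$. Lemma \ref{l:skel}, applied with mass $a+2\e\ell$, gives
\begin{equation}\label{Qbound}
0\le m^\ell(h)^2-Q^\ell\le\eta .
\end{equation}
For small $\e$ we have $\eta\chi\le1/2$. By \eqref{ratio}, $z_h^\ell(\ell_t)\le e^{\eta t}z_0^\ell(\ell_t)$. We expand the exponential and split the path at $n$ ordered times, as in \eqref{split}. This gives
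\[
R_h^\ell\preceq\tilde G:=\sum_{n\ge0}\eta^nG^{n+1},\qquad\tilde G1\le2\chi,\qquad\tr(\tilde GG)\le2B .
\]
From \eqref{ratio} we also get
\[
z_h(\ell_t)=z_0(\ell_t)-\int_0^tz_h(\ell_s)\,Q^{\ell_s}(X_s)\,z_0^{\ell_s}(\ell_t-\ell_s)\,ds ,
\]
and hence, by the Markov property,
\[
R_hf(x)=Gf(x)-\int_0^\infty E_x\bigl[z_h(\ell_s)\,(Q^{\ell_s}G^{\ell_s}f)(X_s)\bigr]ds .
\]
Let $|f|_\infty\le1$. By \eqref{pert} and \eqref{Qbound},
\[
|Q^\ell G^\ell f-m^2Gf|\le\eta\chi+6\e A^2\chi\,G\ell .
\]
Moreover, \eqref{split} with $g=G$ gives $\int_0^\infty E_x[z_h(\ell_s)(G\ell_s)(X_s)]\,ds\le4\chi B$. Therefore
\[
\bigl|R_hf-Gf+R_h(m^2Gf)\bigr|_\infty\le30\,\e BA^2\chi^2 .
\]
Now take the scalar product with $h$. Since $R_h$ is symmetric and $R_hh=m$, we obtain
\[
|\ip{m-Gh+G(m^3)}f|\le30\,\e BA^2\chi^2|h|_\infty\le c\rho^3\vt\ka^{1/2}.\qedhere
\]
\end{proof}

\begin{Corollary}\label{c:state}
\begin{enumerate}
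\item For fixed $\ka\ge1$ and $h\in L^\infty(\T^d)$, $m_\ka(\pi_Nh)\to J_\ka h$ in $H$.
\item For small $\e$, all $\ka\ge1$ and all $f,g\in H_N$,
\[
|m_\ka(g+f)-m_\ka(g)|_H\le8\ka^{1/2}+\frac{|f|_H}{8\ka}.
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
The functions $m_\ka(\pi_Nh)$ are uniformly bounded. By Lemmas \ref{l:two} and \ref{l:state} they are precompact in $H$, and every limit solves $m=(\ka-\Delta)^{-1}(h-m^3)$. This proves (1).

For (2), take the constant field $h=32\ka^{3/2}$. Then $m_\ka(h)$ is a nonnegative constant. Lemma \ref{l:state} gives $m_\ka(h)^3\le(32+c\vt)\ka^{3/2}$, so that $m_\ka(h)\le4\ka^{1/2}$. By (C2), $C_\ka(h)1\le m_\ka(h)/h\le1/(8\ka)$, and this bounds the operator norm of $C_\ka(h)$. By (C3) and (C2),
\[
|m_\ka(g+f)-m_\ka(g)|\le2m_\ka(|f|/2)\le2m_\ka(h+|f|/2)\le2m_\ka(h)+C_\ka(h)|f| .\qedhere
\]
\end{proof}

\section{The equation of state in a rough random field}\label{s:random}

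We use stochastic localization \cite{El} in its filtering form. Let $\phi$ have a law $\gamma$ on $H_N$ with finite second moments. Let $w$ be an independent Wiener process, and set
\[
Y_s=s\phi+\sqrt\e\,w(s),\qquad s\ge0 .
\]
The law of $\phi$ given $(Y_t)_{t\le s}$ is
\[
\gamma^s(d\phi)\propto e^{(\ip{Y_s}\phi-s|\phi|_H^2/2)/\e}\,\gamma(d\phi).
\]
Its mean $M_s$ is a martingale. The innovation theorem provides a Wiener process $\tilde w$ such that
\begin{equation}\label{innov}
Y_s=\int_0^sM_t\,dt+\sqrt\e\,\tilde w(s).
\end{equation}
If $\gamma=\mu_{\ka,h}$, then $\gamma^s=\mu_{\ka+s,h+Y_s}$ and $dM_s=\sqrt\e\,C_{\ka+s}(h+Y_s)\,d\tilde w(s)$. For $\ka\ge1$, \eqref{basic} then gives
\begin{equation}\label{mart}
\|M_s-m_\ka(h)\|^2\le\e sB_\ka .
\end{equation}
The map $m_{\ka+s}$ is Lipschitz with constant $2/(\ka+s)$. So \eqref{innov} and \eqref{mart} imply that, for a standard Gaussian vector $Z$ in $H_N$ and every $h$,
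\begin{equation}\label{char}
\bigl\|m_\ka(h)-m_{\ka+s}\bigl(h+s\,m_\ka(h)+\sqrt{\e s}\,Z\bigr)\bigr\|^2\le9\,\e sB_\ka .
\end{equation}

The next lemma is the log-Sobolev inequality of \cite{BD}, combined with Lemma \ref{l:two}. The value of the constant matters to us, so we include a proof in the manner of \cite{CE}.

\begin{Lemma}\label{l:lsi}
For $\ka\ge1$, $h\in H_N$ and every $\gamma$ with $\Fis(\gamma|\mu_{\ka,h})<\infty$,
\[
|\gamma(\phi)-m_\ka(h)|_H^2\le2\chi_\ka\,\Ent(\gamma|\mu_{\ka,h}),\qquad
\Ent(\gamma|\mu_{\ka,h})\le\frac{e^{c\vt}}{2\ka}\,\Fis(\gamma|\mu_{\ka,h}).
\]
\end{Lemma}

\begin{proof}
By \eqref{basic}, $W_\ka(h+b)-W_\ka(h)-\ip{m_\ka(h)}b\le\chi_\ka|b|_H^2/2$ for all $b$. The first bound follows from the entropy inequality.

Let $e(s)=\E\,\Ent(\gamma^s|\mu_{\ka+s,h+Y_s})$. By the chain rule, $e(0)-e(s)$ is the scaled relative entropy between the laws of $(Y_t)_{t\le s}$ under $\gamma$ and under $\mu_{\ka,h}$. By \eqref{innov}, Girsanov's theorem and the first bound,
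\[
-e'(s)=\tfrac12\|M_s-m_{\ka+s}(h+Y_s)\|^2\le\chi_{\ka+s}\,e(s).
\]
Lemma \ref{l:two} now gives $e(0)\le e^{c\vt}\,\frac{\ka+s}\ka\,e(s)$. The density of $\gamma^s$ with respect to $\mu_{\ka+s,h+Y_s}$ is proportional to $d\gamma/d\mu_{\ka,h}$, and $\E\gamma^s=\gamma$. Therefore
\begin{equation}\label{fiscons}
\E\,\Fis(\gamma^s|\mu_{\ka+s,h+Y_s})=\Fis(\gamma|\mu_{\ka,h}).
\end{equation}
Once $a(\ka+s)>0$, the Bakry-\'Emery criterion yields $e(s)\le\Fis(\gamma|\mu_{\ka,h})/(2a(\ka+s))$. Let $s\to\infty$.
\end{proof}

In the rest of this section $\ka\ge1$ is fixed and $\zeta=\sqrt{\e\sigma}\,Z$, where $\sigma=\sigma_\e\geq0$ is bounded. The variance of $\zeta$ at a site is $\sigma\e N^d$, which may diverge. Its effect on the mean is nevertheless negligible.

\begin{Lemma}\label{l:white}
For every $h\in H_N$ we have $\|m_\ka(h+\zeta)-m_\ka(h)\|^2\le c\vt\,(1+|h|_\infty^2)$.
\end{Lemma}

\begin{proof}
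By the Gaussian Poincar\'e inequality and \eqref{basic},
\begin{equation}\label{poinc}
\|m_\ka(h+\zeta)-\E\,m_\ka(h+\zeta)\|^2\le\e\sigma B_\ka .
\end{equation}
It remains to bound the gradient of
\[
q(h):=\E\,W_\ka(h+\zeta)-W_\ka(h)-\tfrac12\e\sigma\tr G_\ka .
\]
The Laplacian of $W_\ka$ is $\tr C_\ka\le\tr G_\ka$, so $q\le0$ everywhere. The Hessian of $q$ has norm at most $\chi_\ka\le1$. Hence $|\nabla q|_H^2\le-2q$, and we only need a lower bound on $q(h)$.

Let $L(\ka,h)=\e\log\int e^{(\ip h\phi-U_{a(\ka)}(\phi))/\e}d\phi$, and localize $\gamma=\mu_{\ka,h}$. We have $\partial_\ka L=-\frac12(|m|_H^2+\e\tr C)$, so It\^o's formula gives
\[
\E\,L(\ka+\sigma,h+Y_\sigma)=L(\ka,h)+\frac12\int_0^\sigma\|M_s\|^2ds .
\]
The function $L$ is jointly convex. Therefore, by \eqref{innov},
\[
L\bigl(\ka,h+\sqrt\e\,\tilde w(\sigma)\bigr)\ge L(\ka+\sigma,h+Y_\sigma)+\frac\sigma2\,\gamma^\sigma(|\phi|_H^2)-\int_0^\sigma\ip{M_\sigma}{M_s}\,ds .
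\]
We take expectations, using $\E\gamma^\sigma=\gamma$, the martingale property and \eqref{mart}. This gives
\[
\begin{aligned}
\E\,W_\ka(h+\zeta)-W_\ka(h)&\ge\frac\sigma2\bigl(|m_\ka(h)|_H^2+\e\tr C_\ka(h)\bigr)-\frac12\int_0^\sigma\|M_s\|^2ds\\
&\ge\frac{\e\sigma}2\tr C_\ka(h)-\frac{\sigma^2}4\,\e B_\ka .
\end{aligned}
\]
By Lemma \ref{l:skel}, $\tr(G_\ka-C_\ka(h))\le3B_\ka|h|_\infty^2$. Hence $-q(h)\le c\vt(1+|h|_\infty^2)$.
\end{proof}

\begin{Proposition}\label{p:random}
Let $f_\e$ be random elements of $H_N$, coupled with $\zeta$ in an arbitrary way, such that $\sup_\e\|f_\e\|<\infty$. Then $|m_\ka(\zeta+f_\e)-J_\ka f_\e|_H\to0$ in probability.
\end{Proposition}

\begin{proof}
Write $n_\e=m_\ka(\zeta+f_\e)$. In this proof $o(1)$ denotes a term that vanishes in the norm $\|\cdot\|$ as $\e\to0$.

\emph{Step 1. The family $(n_\e)$ is tight in $H$.} It suffices to find, for each $\delta>0$, a compact set within distance $\delta$ of which $n_\e$ lies with probability at least $1-\delta$, for all small $\e$.

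Suppose first that $|f_\e|_\infty\le R$. Fix $s>0$ and put
\[
\lambda=\ka+s,\qquad g_\e=f_\e+s\bigl(n_\e-m_\ka(\zeta)\bigr),\qquad\zeta'=\zeta+\sqrt{\e s}\,Z',
\]
where $Z'$ is a standard Gaussian vector independent of $(\zeta,f_\e)$. By \eqref{basic}, $|g_\e|_\infty\le\lambda R$. By Lemma \ref{l:white}, $m_\ka(\zeta)=o(1)$. So \eqref{char}, applied conditionally on $(\zeta,f_\e)$, gives
\[
n_\e=m_\lambda(\zeta'+g_\e)+o(1).
\]
Since $\lambda R\pm g_\e\ge0$ and $C_\lambda\preceq G_\lambda$, we have the pointwise bounds
\[
m_\lambda(\zeta'+\lambda R)-\chi_\lambda\lambda R\le m_\lambda(\zeta'+g_\e)-G_\lambda g_\e\le m_\lambda(\zeta'-\lambda R)+\chi_\lambda\lambda R .
\]
By Lemma \ref{l:white} and Corollary \ref{c:state}, $m_\lambda(\zeta'\pm\lambda R)=\pm j+o(1)$, where $\lambda j+j^3=\lambda R$. Also $\chi_\lambda\lambda\to1$ and $0\le R-j\le R^3/\lambda$. With Lemma \ref{l:two} we conclude that
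\[
\limsup_{\e\to0}\|n_\e-(\lambda-\Delta)^{-1}g_\e\|\le R^3/\lambda .
\]
The variables $(\lambda-\Delta)^{-1}g_\e$ stay in a compact subset of $H$, and $\lambda$ can be taken arbitrarily large. This proves tightness in the bounded case.

In general, let $f_\e^R$ be the truncation of $f_\e$ at the levels $\pm R$. On the event $\{|f_\e|_H\le\rho\}$, the function $g=|f_\e-f_\e^R|$ satisfies $|g|_H\le\rho$ and $|g|_{L^1}\le\rho^2/R$. Since $(\ka-\Delta)^{-1}$ is compact, $|(\ka-\Delta)^{-1}g|_H\to0$ as $R\to\infty$, uniformly over such $g$. By \eqref{basic}, $|n_\e-m_\ka(\zeta+f_\e^R)|\le G_\ka g$. So the general case follows from the bounded one.

\emph{Step 2. Identification of the limit.} The triples $(f_\e,|f_\e|_H,n_\e)$ are tight in $V\times\R\times H$. Along a subsequence, and in a Skorokhod representation, we have almost surely $f_\e\rightharpoonup f$ and $n_\e\to n$ in $H$. For deterministic $g\in L^\infty(\T^d)$, the convexity of $W_\ka$ gives
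\[
\ip{n_\e-m_\ka(\zeta+\pi_Ng)}{f_\e-\pi_Ng}\ge0 .
\]
By Lemma \ref{l:white} and Corollary \ref{c:state}, $m_\ka(\zeta+\pi_Ng)=J_\ka g+o(1)$. Hence $\ip{n-J_\ka g}{f-g}\ge0$ almost surely. By separability and continuity, this holds simultaneously for all $g\in H$. Taking $g=f-tb$ and $t\downarrow0$, we find $n=J_\ka f$. Since $J_\ka f_\e\to J_\ka f$ in $H$, the proof is complete.
\end{proof}

\section{A-priori bounds and the replacement lemma}\label{s:repl}

Let $\gamma$ satisfy $\Fis(\gamma)<\infty$, and localize it. For $\ka\ge\ka_0:=2+2\sup_\e|r_\e|$, put
\[
K=\ka-r_\e\in[\ka/2,3\ka/2],\qquad f=\frac1K\int_0^KM_s\,ds,\qquad\zeta=\sqrt\e\,\tilde w(K).
\]
Then $Y_K=\zeta+Kf$ and $\|f\|\le\|M_K\|$. The variable $Y_K/K$ differs from both $\phi$ and $f$ by a white noise of variance $\e/K$. Moreover, $M_K$ is the best predictor of $\phi$ in every Hilbert norm. Hence
\begin{equation}\label{close}
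\E|\phi-f|_{V_0}^2+\E|\phi-M_K|_{V_0}^2\le c\,\e .
\end{equation}
For $b\in H_N$, the density $\rho$ of $\gamma^K$ with respect to $\mu_{\ka,Y_K+b}$ satisfies $\e\nabla\log\rho=\xi_\gamma-b$. So Lemma \ref{l:lsi} gives
\begin{equation}\label{key}
\|M_K-m_\ka(\zeta+Kf+b)\|^2\le e^{c\vt}\,\frac{\chi_\ka}\ka\int|\xi_\gamma-b|_H^2\,d\gamma .
\end{equation}

\begin{Proposition}\label{p:apriori}
There are $c,\delta>0$ such that, for small $\e$, we have $\mu^\e\bigl(e^{\delta|\phi|_{V_0}^4/\e}\bigr)\le e^{c/\e}$ and, for every $\gamma$,
\begin{equation}\label{apriori}
\Ent(\gamma)\le c\,(1+\Fis(\gamma))^{2/3},\qquad\int|\phi|_{V_0}^4\,d\gamma\le c\,(1+\Ent(\gamma)).
\end{equation}
\end{Proposition}

\begin{proof}
Write $\Fis=\Fis(\gamma)$ and assume that it is finite. The constants below do not depend on $\ka$. The map $m_\ka$ is odd, so \eqref{poinc}, which holds for all $\sigma$, gives $\|m_\ka(\zeta)\|^2\le c\ka$. By \eqref{key} with $b=0$ and Corollary \ref{c:state}(2),
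\[
\|M_K\|\le c\ka^{1/2}+\tfrac14\|f\|+c\Fis^{1/2}/\ka .
\]
Therefore
\begin{equation}\label{fbound}
\|f\|^2\le\|M_K\|^2\le c\,(\ka+\Fis/\ka^2).
\end{equation}

Let $\mathcal N$ be the law of $\zeta$. Let $\mathcal Y$ and $\mathcal Y_0$ be the laws of $Y_K$ when $\phi$ has law $\gamma$ and $\mu^\e$, respectively. Then $d\mathcal Y_0/d\mathcal N=e^{(W_\ka-A)/\e}$ for some constant $A$, so
\begin{equation}\label{entY}
\Ent(\mathcal Y|\mathcal Y_0)=\Ent(\mathcal Y|\mathcal N)-\E\,W_\ka(\zeta+Kf)+A .
\end{equation}
By \eqref{innov} and Girsanov's theorem, $0\le\Ent(\mathcal Y|\mathcal N)\le K\|M_K\|^2/2$. By \eqref{basic} and \eqref{fbound},
\[
|\E\,W_\ka(\zeta+Kf)-\E\,W_\ka(\zeta)|\le K\|m_\ka(\zeta)\|\,\|f\|+\tfrac12\chi_\ka K^2\|f\|^2\le c\,(\ka^2+\Fis/\ka).
\]
For $\gamma=\mu^\e$, the left side of \eqref{entY} and $\Fis$ both vanish. This shows that $A\le\E\,W_\ka(\zeta)+c\ka^2$. For general $\gamma$ it follows that $\Ent(\mathcal Y|\mathcal Y_0)\le c(\ka^2+\Fis/\ka)$. By the chain rule, Lemma \ref{l:lsi} and \eqref{fiscons},
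\[
\Ent(\gamma)=\Ent(\mathcal Y|\mathcal Y_0)+\E\,\Ent(\gamma^K|\mu_{\ka,Y_K})\le c\,(\ka^2+\Fis/\ka).
\]
The choice $\ka=\ka_0+\Fis^{1/3}$ gives the first bound in \eqref{apriori}. With \eqref{close} and \eqref{fbound}, it also gives
\begin{equation}\label{second}
\int|\phi|_{V_0}^2\,d\gamma\le c\,(1+\Fis(\gamma)^{1/3}).
\end{equation}

For $\lambda\ge0$ let $\gamma_\lambda\propto e^{\lambda|\phi|_{V_0}^2/\e}\mu^\e$. Then $|\xi_{\gamma_\lambda}|_H\le2\lambda|\phi|_{V_0}$, so \eqref{second} yields $\int|\phi|_{V_0}^2d\gamma_\lambda\le c(1+\lambda)$. Integrating in $\lambda$, we get
\[
\e\log\mu^\e\bigl(e^{\lambda|\phi|_{V_0}^2/\e}\bigr)\le c\,(1+\lambda)^2 .
\]
By Chebyshev's inequality, $\mu^\e(|\phi|_{V_0}>R)\le e^{-R^4/(c\e)}$ for $R\geq c$. This proves the exponential moment bound. The second bound in \eqref{apriori} then follows from the entropy inequality.
\end{proof}

We can now identify the limiting drift. Note that, by integration by parts,
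\begin{equation}\label{ibp}
\int\ip{\xi_\gamma}b\,d\gamma=\int\ip{-\Delta_N\phi+a_\e\phi+\phi^3}b\,d\gamma .
\end{equation}

\begin{Proposition}[Replacement lemma]\label{p:repl}
Let $\sup_\e\Fis(\gamma_\e)<\infty$. Then $(\gamma_\e)$ is tight in $V$. If $\gamma_\e\to\gamma$ in $\mathcal P(V)$, then
\[
\int|\Psi|_H^2\,d\gamma\le\liminf_{\e\to0}\Fis(\gamma_\e),\qquad
\lim_{\e\to0}\int\ip{\xi_{\gamma_\e}}b\,d\gamma_\e=\int\ip\Psi b\,d\gamma,\quad b\in H .
\]
\end{Proposition}

\begin{proof}
Tightness follows from \eqref{second}. Fix $b\in H$ and $\ka\ge\ka_0$, and localize $\gamma_\e$. By \eqref{close} and \eqref{fbound}, along a subsequence and in a Skorokhod representation, the following holds almost surely. The variables $\phi$, $f$ and $M_K$ converge in $V$ to a common limit $\psi\in H$ with law $\gamma$, and $f\rightharpoonup\psi$ in $H$. By Proposition \ref{p:random}, $M_K-m_\ka(\zeta+Kf+\pi_Nb)$ then converges in law, in $V$, to $\psi-\psi_\ka$, where
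\[
\psi_\ka:=J_\ka\bigl((\ka-r)\psi+b\bigr).
\]
The norm of $H$ is lower semicontinuous on $V$, and $e^{c\vt}\chi_\ka\to1/\ka$. So \eqref{key} gives
\[
\ka^2\,\E|\psi-\psi_\ka|_H^2\le\liminf_{\e\to0}\int|\xi_{\gamma_\e}-\pi_Nb|_H^2\,d\gamma_\e .
\]
By definition, $(\ka-r)(\psi-\psi_\ka)=\Psi(\psi_\ka)-b$. As $\ka\to\infty$, the last inequality forces $\psi_\ka\to\psi$ in probability. Fatou's lemma and the lower semicontinuity of $|\Psi-b|_H$ yield
\[
\int|\Psi-b|_H^2\,d\gamma\le\liminf_{\e\to0}\int|\xi_{\gamma_\e}-\pi_Nb|_H^2\,d\gamma_\e .
\]
The case $b=0$ is the first claim. For the second, replace $b$ by $tb$ and expand the squares. The terms in $t^2$ cancel. Divide by $|t|$ and let $t\to\pm\infty$.
\end{proof}

\section{Laplace principle upper bound}\label{s:upper}

Write $T=T_\e$. A control is a progressively measurable $H_N$-valued process $v$ with $\int_0^T\|v(t)\|^2dt<\infty$. Let $\bar u$ solve
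\begin{equation}\label{controlled}
d\bar u(t)=\bigl(-\nabla U_{a_\e}(\bar u(t))+v(t)\bigr)dt+\sqrt{2\e}\,dw(t),\qquad\bar u(0)=u_0^\e .
\end{equation}
Let $\bar\nu$ be its occupation measure on $[0,T]$, and let $\gamma_t$ be the law of $\bar u(t)$. The variational formula of \cite{BoD} reads
\begin{equation}\label{var}
-\frac\e T\log\E\exp\Bigl(-\frac T\e F(\nu^\e)\Bigr)=\inf_v\Bigl(\E\,F(\bar\nu)+\frac1{4T}\int_0^T\|v(t)\|^2dt\Bigr).
\end{equation}

We also use the entropy balance for finite dimensional diffusions. If $\Ent(\gamma_{t_0})<\infty$, then $\Ent(\gamma_t)$ is absolutely continuous on $[t_0,T]$, and
\begin{equation}\label{balance}
\frac d{dt}\Ent(\gamma_t)=\E\ip{\xi_{\gamma_t}(\bar u(t))}{v(t)}-\Fis(\gamma_t)\le\frac12\|v(t)\|^2-\frac12\Fis(\gamma_t).
\end{equation}
Indeed, the law of $\bar u$ on $[t_0,T]$ has finite entropy with respect to the stationary process. By time reversal \cite{Fo,CCGL}, $\Fis(\gamma_t)$ is then integrable. So $(\gamma_t)$ solves a continuity equation with the square integrable velocity $\E[v(t)|\bar u(t)=\cdot\,]-\xi_{\gamma_t}$, and the chain rule of \cite[Section 10.1.2]{AGS} applies. For a deterministic initial condition we have $\Ent(\gamma_t)<\infty$ for all $t>0$. This is because $\gamma_t$ has finite entropy with respect to the uncontrolled transition law, whose density lies in $L^2(\mu^\e)$.

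\begin{Lemma}\label{l:down}
For every $u_0^\e\in H_N$ and every control,
\[
\Ent(\gamma_1)\le c+\frac12\int_0^1\|v(t)\|^2dt,\qquad\int_1^T\Fis(\gamma_t)\,dt\le c+\int_0^T\|v(t)\|^2dt ,
\]
where $c$ does not depend on $\e$, $T$, $u_0^\e$ or $v$.
\end{Lemma}

\begin{proof}
Let $y(t)=\Ent(\gamma_t)-\frac12\int_0^t\|v(s)\|^2ds$. By \eqref{balance} and \eqref{apriori}, on $(0,T]$ we have
\[
y'\le-\tfrac12\Fis(\gamma_t)\le\tfrac12-c^{-1}(y^+)^{3/2}.
\]
Hence $y(1)\le c$, whatever the behavior of $y$ at $0$. Next, $\frac12\int_1^T\Fis(\gamma_t)dt\le y(1)-y(T)$, and $y(T)\ge-\frac12\int_0^T\|v(t)\|^2dt$.
\end{proof}

We now prove that the lower limit in \eqref{laplace} is at least $\inf(F+I)$. Choose controls $v_\e$ that attain the infimum in \eqref{var} up to $\e$. Their costs are bounded, since $F$ is bounded. Let $\bar\gamma_\e=(T-1)^{-1}\int_1^T\gamma_t\,dt$. By convexity and Lemma \ref{l:down},
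\[
\Fis(\bar\gamma_\e)\le\frac1T\int_0^T\|v_\e(t)\|^2dt+o(1).
\]
The mean measure $\E\bar\nu$ differs from $\bar\gamma_\e$ by at most $1/T$ in total variation. By Proposition \ref{p:repl} the mean measures are tight, and so are the random measures $\bar\nu$. Along a subsequence, $\bar\nu$ converges in law to some $\nu$, and $\bar\gamma_\e\to\E\nu$. Proposition \ref{p:repl} and Fubini's theorem give
\[
\liminf_{\e\to0}\Bigl(\E\,F(\bar\nu)+\frac1{4T}\int_0^T\|v_\e(t)\|^2dt\Bigr)\ge\E\,F(\nu)+I(\E\nu)=\E\bigl(F(\nu)+I(\nu)\bigr)\ge\inf(F+I).
\]

\section{Laplace principle lower bound}\label{s:lower}

When $r<0$, a constant control may fail to hold the process near a given point. We therefore add a feedback on finitely many modes. Let $L=1+|r|$, and let $P$ be the projection of $H$ onto the Fourier modes with $4\pi^2|k|^2<L$. Then $-\Delta+r+LP\ge1$. For $h\in H^p(\T^d)=V^*$, let $\psi_h\in\mathcal D$ be the unique solution of
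\[
\Psi(\psi_h)+LP\psi_h=h .
\]
Set
\[
\Theta_h(\phi)=\ip h\phi-\frac L2|P\phi|_H^2,\qquad\mu^{\e,h}\propto e^{\Theta_h/\e}\mu^\e .
\]
The function $\Theta_h$ is continuous on $V$ with quadratic growth. Its gradient on $H_N$ is $\pi_N(h-LP\phi)$.

\begin{Lemma}[Stabilization]\label{l:stab}
If $\Fis(\gamma_\e|\mu^{\e,h})\to0$, then $\gamma_\e\to\delta_{\psi_h}$ in $\mathcal P(V)$, and $\int|\phi|_V^4\,d\gamma_\e$ is bounded.
\end{Lemma}

\begin{proof}
The assumption says that $\int|\xi_{\gamma_\e}-\pi_N(h-LP\phi)|_H^2\,d\gamma_\e\to0$. With \eqref{second} this gives $\Fis(\gamma_\e)\le c(1+\Fis(\gamma_\e)^{1/3})$. So $\Fis(\gamma_\e)$ is bounded, and by \eqref{apriori} so are the fourth moments.

Let $\gamma$ be a limit point. Take $\Phi(\phi)=2+\cos(\ip g\phi+\theta)$, with $g$ smooth and $\theta\in\R$. The measures $\Phi\gamma_\e/\gamma_\e(\Phi)$ also satisfy the assumption of the lemma, since $|\e\nabla\log\Phi|_H\le c\e$. Proposition \ref{p:repl}, applied to them, gives
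\[
\int\ip{\Psi(\phi)+LP\phi-h}b\,\Phi(\phi)\,\gamma(d\phi)=0,\qquad b\in H .
\]
Thus the signed measure $\ip{\Psi(\phi)+LP\phi-h}b\,\gamma(d\phi)$ has zero Fourier transform, for every $b$. It follows that $\gamma=\delta_{\psi_h}$.
\end{proof}

To finish the proof of Theorem \ref{t:occ}, we show that the upper limit in \eqref{laplace} is at most $F(\gamma)+I(\gamma)$ whenever $I(\gamma)<\infty$. As in \cite{BZ,BC}, the law of large numbers reduces this to measures $\gamma=n^{-1}\sum_{i=1}^n\delta_{\psi_i}$ with $\psi_i\in\mathcal D$. By mollification, we may also take the $\psi_i$ smooth. Put $h_i=\Psi(\psi_i)+LP\psi_i$, so that $\psi_{h_i}=\psi_i$.

Divide $[1,T]$ into consecutive intervals $\mathcal T_1,\dots,\mathcal T_n$ of equal length. Use the control
\[
v(t)=0,\quad t<1,\qquad\qquad v(t)=\pi_N\bigl(h_i-LP\bar u(t)\bigr),\quad t\in\mathcal T_i .
\]
By Lemma \ref{l:down}, $\Ent(\gamma_1)\le c$. On $\mathcal T_i$, the process $\bar u$ is the reversible diffusion with invariant measure $\mu^{\e,h_i}$. Therefore
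\[
\frac d{dt}\bigl(\Ent(\gamma_t)-\gamma_t(\Theta_{h_i})\bigr)=-\Fis(\gamma_t|\mu^{\e,h_i}).
\]
By \eqref{apriori}, $|\gamma_t(\Theta_{h_i})|\le\frac12\Ent(\gamma_t)+c$. Induction on $i$ shows that $\Ent(\gamma_t)\le c$ on $[1,T]$ and that $\int_{\mathcal T_i}\Fis(\gamma_t|\mu^{\e,h_i})\,dt\le c$. Since $|\mathcal T_i|\to\infty$, convexity and Lemma \ref{l:stab} give
\[
\frac1{|\mathcal T_i|}\int_{\mathcal T_i}\gamma_t\,dt\longrightarrow\delta_{\psi_i},
\]
with bounded fourth moments. Hence $\bar\nu\to\gamma$ in probability, and
\[
\frac1{4T}\int_0^T\|v(t)\|^2dt\longrightarrow\frac1{4n}\sum_{i=1}^n|h_i-LP\psi_i|_H^2=I(\gamma).
\]
In view of \eqref{var}, this completes the proof of Theorem \ref{t:occ}.\qed

\section{Invariant measures and trajectories}\label{s:paths}

\subsection{Proof of Theorem \ref{t:paths}(1)}
By Jensen's inequality and \eqref{second}, $\mu^\e(e^{\Theta_0/\e})\ge e^{-c/\e}$. So the measures $\mu^{\e,0}$ inherit the exponential moment bound of Proposition \ref{p:apriori}, and they are exponentially tight in $V$. Lemma \ref{l:stab} applies to $\gamma_\e=\mu^{\e,th}$. It gives, for $h\in V^*$,
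\[
\e\log\mu^{\e,0}\bigl(e^{\ip h\phi/\e}\bigr)=\int_0^1\mu^{\e,th}(\ip h\phi)\,dt\longrightarrow\int_0^1\ip h{\psi_{th}}\,dt .
\]
The passage to the limit is justified because the integrand is monotone in $t$. The limit is the Legendre transform of the strongly convex function $\tilde S=S+\frac L2|P\cdot|_H^2$, and it is finite and Gateaux differentiable. By the abstract G\"artner-Ellis theorem \cite[Corollary 4.6.14]{DZ}, $\mu^{\e,0}$ satisfies a large deviation principle with rate function $\tilde S$. Finally, $\mu^\e\propto e^{L|P\phi|_H^2/(2\e)}\mu^{\e,0}$, and the claim follows from Varadhan's lemma. Its tail condition is provided by the exponential moment bound.\qed

\subsection{Proof of Theorem \ref{t:paths}(2)}
Let $\mathbf P_\e$ be the law of $u^\e$ on $C([0,\tau];V)$.

\emph{Step 1. Exponential tightness.} By the density bound, it suffices to consider the stationary process. Its time reversal solves the same equation, driven by another Wiener process $\hat w$. Subtracting the two equations eliminates the drift and gives the Lyons-Zheng decomposition
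\[
u^\e(t)-u^\e(0)=\sqrt{\e/2}\,\bigl(w(t)-\hat w(\tau)+\hat w(\tau-t)\bigr).
\]
The norms of $w$ and $\hat w$ in $C^{1/4}([0,\tau];V_0)$ have Gaussian tails, uniformly in $N$. Together with Proposition \ref{p:apriori}, this proves exponential tightness.

\emph{Step 2. Deterministic limits of controlled processes.} Consider weak solutions of \eqref{controlled} on $[0,\tau]$ for which $\Ent(\gamma_0)$ and $\int_0^\tau\|v_\e(t)\|^2dt$ are bounded. Suppose that they converge in probability to a deterministic path $\psi$, and that $\E v_\e\rightharpoonup v$ in $L^2(0,\tau;H)$. We claim that
\begin{equation}\label{skeleton}
\Psi(\psi)\in L^2(0,\tau;H),\qquad\dot\psi+\Psi(\psi)=v .
\end{equation}
By \eqref{balance} and \eqref{apriori}, $\int_0^\tau\Fis(\gamma_t)dt$ and $\sup_t\gamma_t(|\phi|_V^4)$ are bounded. Fix $t>0$ and let $\bar\gamma_\e=t^{-1}\int_0^t\gamma_s\,ds$. These measures have bounded Fisher information and converge to $t^{-1}\int_0^t\delta_{\psi(s)}ds$. For smooth $b$, \eqref{controlled} and \eqref{ibp} give
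\[
\E\ip{\bar u(t)-\bar u(0)}b=\int_0^t\ip{\E v_\e(s)}b\,ds-t\int\ip{\xi_{\bar\gamma_\e}}b\,d\bar\gamma_\e .
\]
Now Proposition \ref{p:repl} yields \eqref{skeleton}.

\emph{Step 3. Local upper bound.} Let $O(\psi,\delta)$ be the open ball of radius $\delta$ around a path $\psi$. Suppose that
\[
A:=-\lim_{\delta\to0}\limsup_{\e\to0}\e\log\mathbf P_\e(O(\psi,\delta))<\infty .
\]
Along a subsequence we can choose $\delta_\e\to0$ so that the conditional laws $\mathbf Q_\e=\mathbf P_\e(\,\cdot\,|\,O(\psi,\delta_\e))$ satisfy $\Ent(\mathbf Q_\e|\mathbf P_\e)\to A$. By Girsanov's theorem under finite entropy \cite{Fo}, $\mathbf Q_\e$ is the law of a controlled process, and
\[
\Ent(\mathbf Q_\e|\mathbf P_\e)=\Ent(\mathbf Q_\e^0|\mathbf P_\e^0)+\frac14\int_0^\tau\|v_\e(t)\|^2dt ,
\]
where the superscript denotes the initial law. The measure $\mathbf Q_\e^0$ has density at most $e^{c/\e}$ with respect to $\mu^\e$, so Step 2 applies. It is carried by a shrinking ball around $\psi(0)$, so $\liminf\Ent(\mathbf Q_\e^0|\mathbf P_\e^0)\ge I_0(\psi(0))$. By \eqref{skeleton} and weak lower semicontinuity, $I_\tau(\psi)\le A$.

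\emph{Step 4. Local lower bound.} Let $I_\tau(\psi)<\infty$ and $v=\dot\psi+\Psi(\psi)$. Let $\mathbf Q_\e^0$ be $\mathbf P_\e^0$ conditioned on a ball around $\psi(0)$. We let the ball shrink so slowly that $\limsup\Ent(\mathbf Q_\e^0|\mathbf P_\e^0)\le I_0(\psi(0))$. Let $\mathbf Q_\e$ be the law of \eqref{controlled} with this initial law and the control $\pi_Nv$. Then
\[
\limsup_{\e\to0}\Ent(\mathbf Q_\e|\mathbf P_\e)\le I_\tau(\psi).
\]
By Step 1 and the entropy inequality, $(\mathbf Q_\e)$ is tight.

Let $\psi'$ belong to the support of a limit point. Along the corresponding subsequence, choose $\delta_\e\to0$ with $\mathbf Q_\e(O(\psi',\delta_\e))\ge\e$, and condition $\mathbf Q_\e$ on this ball. By Girsanov's theorem again, we obtain a controlled process whose control $v'_\e$ satisfies
\[
\frac14\int_0^\tau\|v_\e'(t)-\pi_Nv(t)\|^2dt\le\e\log(1/\e).
\]
By Step 2, $\psi'$ solves \eqref{skeleton}, and $\psi'(0)=\psi(0)$. Since $\Psi+|r|$ is monotone, $\psi'=\psi$. Hence $\mathbf Q_\e\to\delta_\psi$, and the entropy inequality gives
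\[
\liminf_{\e\to0}\e\log\mathbf P_\e(O(\psi,\delta))\ge-I_\tau(\psi),\qquad\delta>0 .
\]
Steps 3 and 4 give the weak large deviation principle \cite[Theorem 4.1.11]{DZ}. With Step 1 we obtain the full principle and the compactness of the level sets.\qed

\section{Failure beyond the threshold}\label{s:fail}

We now prove Theorem \ref{t:fail}. The mechanism is the one behind the triviality theorems of Aizenman \cite{Ai} and Fr\"ohlich \cite{Fr}: the response to an external field becomes linear.

\begin{Lemma}\label{l:linear}
Let $d\ge5$ and $\e N^{d-4}\to\infty$. Let $a=a_\e$ be constants for which $\chi$ is bounded. Then, for every constant field $h>0$, we have $m(h)-\chi h\to0$ and $W(h)-\chi h^2/2\to0$.
\end{Lemma}

\begin{proof}
Write $m=m(h)$, a constant in $[0,\chi h]$. By definition, $z_h(\ell)/z_0(\ell)=e^{(W^\ell(h)-W(h))/\e}$. Let $\Sigma$ be the set of sites where $\ell>0$. Let $W^\Sigma$ be the value of $W(h)$ after we delete the field on $\Sigma$ and the couplings $-N^{2-d}\phi_x\phi_y$ on the edges that meet $\Sigma$. This value does not depend on the masses on $\Sigma$, so $W^\ell(h)\ge W^\Sigma$ by (C1).

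Now restore the deleted terms linearly. By (C1) and (C2), all along this interpolation we have $\mu_h(\phi_x)\le m$ and $\mu_h(\phi_x\phi_y)-\mu_0(\phi_x\phi_y)\le m^2$. Hence
\[
W(h)-W^\Sigma\le\#\Sigma\,\bigl(N^{-d}hm+2dN^{2-d}m^2\bigr)\le c\,h^2N^{2-d}\,\#\Sigma .
\]
For $\ell=\ell_t$ we have $\#\Sigma\le1+j_t$, where $j_t$ is the number of jumps up to time $t$. Splitting the path at a jump, as in \eqref{split}, we find
\[
\int_0^\infty E_x[z_0(\ell_t)\,j_t]\,dt=\int_0^\infty E_x\Bigl[z_0(\ell_s)\,N^2\sum_{y\sim X_s}(G^{\ell_s}1)(y)\Bigr]ds\le2dN^2\chi^2 .
\]
Therefore
\[
0\le\chi h-m=h\int_0^\infty E_x[z_0(\ell_t)-z_h(\ell_t)]\,dt\le\frac{c\,h^3}{\e N^{d-4}} .
\]
The statement about $W$ follows by integration in $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fail}]
Suppose that $\mu^\e$ satisfies the large deviation principle with rate function $S-\inf S$. Pass to a subsequence along which $\chi\to\chi_\infty\in[0,\infty]$. If $\chi_\infty<\infty$, Lemma \ref{l:linear} and Varadhan's lemma give
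\[
\frac{\chi_\infty h^2}2=\sup_{t\in\R}\Bigl(ht-\frac r2t^2-\frac14t^4\Bigr)+\inf S,\qquad h>0 .
\]
This is impossible, because the right side grows like $h^{4/3}$.

Suppose next that $\chi_\infty=\infty$. By increasing $a_\e$ we can bring the susceptibility down to any fixed value. So (C1) and Lemma \ref{l:linear} show that $W(h)\to\infty$ for every $h>0$. Hence there are $h_\e\to0$ with $W(h_\e)=1$. By (C2), $W(2h_\e)\le4$. The Paley-Zygmund inequality, applied to $e^{h_\e\ip1\phi/\e}$, gives
\[
\mu^\e\bigl(\ip1\phi\ge(1-\e\log2)/h_\e\bigr)\ge\tfrac14e^{-2/\e}.
\]
This contradicts the upper bound for the closed set $\{\ip1\phi\ge R\}$ when $R$ is large.

For the last claim let $a_\e=a(1)$, so that $\chi=1$, and take
\[
F(\gamma)=4\int\min(|\ip1\phi-2|,1)\,d\gamma .
\]
The measure $\mu_{1,2}$ is invariant for \eqref{controlled} with the constant control $v=2$, whose cost is $1$. Under this measure $\ip1\phi$ has variance at most $\e$, and its mean tends to $2$ by Lemma \ref{l:linear}. Averaging over the initial condition, we find $u_0^\e$ for which the right side of \eqref{var} is at most $1+o(1)$. On the other hand, $|\Psi_1(\phi)|_H\ge|\ip1\phi|^3$. Distinguishing whether or not $|\ip1\phi-2|\ge1/2$, we obtain $\inf(F+I)\ge2$. Hence \eqref{laplace} fails.
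\end{proof}

\end{document}
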